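\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\rv}{{\bf r}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\eqnobysec

\begin{document}

\title[Sixth-moment sum rules for ionic mixtures]
{Sixth-moment sum rules for ionic mixtures in arbitrary dimension $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known sum rules for the pair correlation functions of classical ionic
mixtures end at the fourth moment. They are extended here to the sixth
moment, for any number of components and any dimension $d\geq 2$, by
combining the hierarchy equations of a clustering fluid with the conformal
covariance of the Coulomb potential. For $d>2$ the new rule is a first-order
differential relation that involves the correlations of guest charges. For
$d=2$ it closes: a combination of second, fourth and sixth moments equals
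$1/(12\pi)$, whatever the temperature, the charges and the composition.
\end{abstract}

\maketitle

\section{Introduction}

Screening imposes exact constraints on the correlations in a charged fluid
(see \cite{M88} for a review). The zeroth moment of the charge correlation
function is fixed by perfect screening, the second by the Stillinger-Lovett
condition \cite{SL68}, and the fourth, for point ions in a neutralizing
background, by a compressibility. For ionic mixtures these rules were
obtained in three dimensions in \cite{SvW87}, and for all $d\geq2$ by Suttorp
\cite{S08}. Later work has given a fourth-moment rule for two-component
plasmas as well \cite{AF16}.

Much less is known at the next order. Kalinay et al \cite{KMST00} found the
sixth moment of the two-dimensional one-component plasma, by establishing
cancellations to all orders in the renormalized Mayer expansion. Jancovici
\cite{J00} obtained a related rule for the symmetric two-component plasma in
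two dimensions. Its diagrammatic proof is given in \cite{JKS00}, where the
search for a simpler derivation is posed as an open problem. The
one-component rule has since been recovered from the response of Laughlin
states to curvature \cite{CLW15}, and response theory yields analogous
formulas for other incompressible quantum Hall fluids (see \cite{KDNB26}).
These results do not cover ionic mixtures, whose composition fluctuates
freely. Nor, as was remarked in \cite{S08}, has the rule had a counterpart for
$d=3$; we know of none found since.

In this paper we derive a sixth-moment rule for mixtures with arbitrary
positive charges in every dimension $d\geq 2$, together with fourth-moment
rules for the separate species. For $d>2$ the rule is a differential relation
between the sixth moment and lower moments of pair correlation functions. For
$d=2$ we obtain a closed formula, by a short argument that needs neither an
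expansion in the coupling nor thermodynamics. The rule of \cite{KMST00} is its
one-component case.

We shall follow \cite{S08} in using the hierarchy equations, the clustering
hypothesis and the restricted grand-canonical ensemble. The symmetrization of
Ursell functions employed in \cite{S08,JS08} will be extended from dilatations
to general conformal transformations. Conformal identities for two-dimensional
Coulomb systems occur in other forms in \cite{CLW15,SJ02}. The combination of
moments to be studied is suggested by field theory, where the second moment of
the correlation of the trace of the stress tensor gives the central charge for
$d=2$ \cite{C88} and the induced curvature term for $d=4$ \cite{A82}. The
first of these analogies underlies \cite{J00}. Our proofs use neither.

\section{Ionic mixtures and guest charges in dimension $d\geq 2$}

The mixture consists of $s$ species of point particles, with charges
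$e_\sigma>0$ and densities $n_\sigma$, at inverse temperature $\beta$. The
background has charge density $-q_v=-\sum_\sigma n_\sigma e_\sigma$. The
potential obeys $\Delta\phi=-\delta(\rv)$, so that
\begin{equation}
\fl \phi(r)=\frac{\Gamma(\eta)}{4\pi^{d/2}\,r^{2\eta}}\quad(d>2),\qquad
\phi(r)=-\frac{1}{2\pi}\log r\quad(d=2),\qquad \eta\equiv\half(d-2).
\label{phi}
\end{equation}
A label $j$ stands for a particle with charge $e_j$ at $\rv_j$, and
$\int d(j)$ means $\sum_{\sigma_j}n_{\sigma_j}\int d\rv_j$. The Ursell
function of a non-empty set $S$ of particles is written as $h_S$. Thus $h_1=1$
and $h_{12}=g^{(2)}_{12}-1=h(e_1,e_2;r_{12})$. We consider a homogeneous
isotropic fluid and adopt the clustering hypothesis of \cite{S08}: the $h_S$
and their gradients decay faster than any power of the diameter of $S$.

To each set $S$ belong a charge cloud and a potential:
\begin{equation}
\fl \rho_S(\rv)=h_S\sum_{j\in S}e_j\,\delta(\rv-\rv_j)
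+\int d(0)\,e_0\,h_{S\cup 0}\,\delta(\rv-\rv_0),\qquad \Phi_S=\phi*\rho_S .
\label{cloud}
\end{equation}
A superscript $(j)$ on $\rho_S$ or $\Phi_S$ indicates that the point charge
$j$ is left out. In terms of Ursell functions the BGY hierarchy \cite{M88}
reads, for $j\in S$,
\begin{eqnarray}
\nabla_j h_S=-\beta e_j\,(\nabla W_{S,j})(\rv_j),\label{bgy}\\
W_{S,j}(\rv)=\Phi^{(j)}_S(\rv)
+\sum_{\emptyset\neq B\subseteq S\setminus j}h_{S\setminus B}\,\Phi_B(\rv).
\label{W}
\end{eqnarray}
This form results when the first equation of the hierarchy for a non-uniform
fluid is differentiated with respect to the local fugacities at the points of
$S\setminus j$. For two particles it is equation (3.2) of \cite{S08}.

The hierarchy and clustering imply that all multipole moments of each cloud
vanish \cite{M88,BGLM82}. Hence $\Phi_S$ decays faster than any power, and for
every polynomial $P$
\begin{equation}
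\int d\rv\,\rho_S\,P=-\int d\rv\,\Phi_S\,\Delta P .
\label{screen}
\end{equation}
For harmonic $P$ these are the perfect-screening rules. The same assumptions
give the Stillinger-Lovett rule (equation (3.12) of \cite{S08}):
\begin{equation}
\sum_{\sigma,\tau}n_\sigma n_\tau e_\sigma e_\tau
\int d\rv\,h(e_\sigma,e_\tau;r)\,r^2=-\frac{2d}{\beta}.
\label{SL}
\end{equation}

We also allow the particles in $S$ to be guests, that is, members of
infinitely dilute species with any charge $e\geq0$. The derivative
$\partial/\partial e_j$ changes the charge of the single particle $j$, the
mixture being kept fixed. It brings down the potential at $\rv_j$ from the
Boltzmann factor, just as $\nabla_j$ brings down the force. This gives
Kirkwood's charging hierarchy \cite{K35} in the form
\begin{equation}
\left[\frac{\partial}{\partial e_j}-\beta\psi(e_j)\right]h_S
=-\beta\,W_{S,j}(\rv_j),
\label{kirk}
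\end{equation}
with $\psi(e_1)=\int d(2)\,e_2h_{12}\,\phi(r_{12})$ the potential at a
particle due to its own cloud. A neutral guest is uncorrelated with all other
particles. Therefore $\psi(0)=0$, and
\begin{equation}
\left.\frac{\partial h_{S\cup0}}{\partial e_0}\right|_{e_0=0}
=-\beta\,\Phi_S(\rv_0).
\label{neutral}
\end{equation}
We assume that the Ursell functions depend smoothly on the thermodynamic
state and on positive guest charges, that they are continuously differentiable
in each guest charge down to zero, and that the derivatives cluster as well
and commute with the spatial integrations. These further assumptions are not
needed for the closed two-dimensional rule of section~5.

\section{Conformal sum rules}

For $d>2$ let $\bxi$ generate a dilatation or a special conformal
transformation, and write its divergence as $d\,\lambda$:
\begin{equation}
\fl \bxi=\rv,\quad\lambda=1\qquad\mbox{or}\qquad
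\bxi=({\bf b}\cdot\rv)\,\rv-\half r^2\,{\bf b},\quad\lambda={\bf b}\cdot\rv .
\label{fields}
\end{equation}
For $d=2$ we use the complex coordinate $z$ and admit any polynomial $\xi(z)$.
In that case $\bxi\cdot\nabla$ stands for $\xi(z)\,\partial/\partial z$, and
$\lambda=\half\xi'(z)$. Consider the kernel
\begin{equation}
k(\xv,\yv)=\left[\bxi(\xv)\cdot\nabla_{\xv}+\eta\lambda(\xv)\right]
\phi(|\xv-\yv|).
\end{equation}
The fields (\ref{fields}) satisfy
$(\xv-\yv)\cdot[\bxi(\xv)-\bxi(\yv)]
=\half[\lambda(\xv)+\lambda(\yv)]\,|\xv-\yv|^2$. Hence
$p(\xv,\yv)=k(\xv,\yv)+k(\yv,\xv)$ is given by
\begin{equation}
p=0\quad(d>2),\qquad
p=-\frac{1}{4\pi}\,\frac{\xi(z)-\xi(z')}{z-z'}\quad(d=2).
\label{p}
\end{equation}
For $d=2$ this is a harmonic polynomial in either argument, with the value
$-\lambda/(2\pi)$ at coinciding points.

Let ${\cal D}_j=\bxi(\rv_j)\cdot\nabla_j
+\eta\lambda(\rv_j)\,e_j[\partial/\partial e_j-\beta\psi(e_j)]$. According to
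(\ref{bgy}) and (\ref{kirk}) one has
\begin{equation}
\fl {\cal D}_jh_S=-\beta e_j\int d\yv\,k(\rv_j,\yv)\Big[\rho_S^{(j)}(\yv)
+\sum_{\emptyset\neq B\subseteq S\setminus j}h_{S\setminus B}\,\rho_B(\yv)\Big].
\end{equation}
We sum over $j\in S$ and add the corresponding equation for
${\cal D}_0h_{S\cup0}$, integrated over particle 0. The terms with a given
$B\neq S$ combine to form the cloud $\rho_{S\setminus B}$. The term $B=S$
occurs for particle 0 only. In this way we get
\begin{eqnarray}
\fl \sum_{j\in S}{\cal D}_jh_S+\int d(0)\,{\cal D}_0h_{S\cup0}
=-\beta q_v\int d\rv\,(\bxi\cdot\nabla+\eta\lambda)\,\Phi_S\nonumber\\
-\beta\int d\xv\,d\yv\,k(\xv,\yv)\Big[R_S(\xv,\yv)
+\sum_{B\neq\emptyset,S}\rho_{S\setminus B}(\xv)\,\rho_B(\yv)\Big],
\label{sum}
\end{eqnarray}
with
\begin{equation}
\fl R_S(\xv,\yv)=\sum_{j\in S}e_j\,\delta(\xv-\rv_j)\,\rho_S^{(j)}(\yv)
+\int d(0)\,e_0\,\delta(\xv-\rv_0)\,\rho^{(0)}_{S\cup0}(\yv).
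\label{R}
\end{equation}
All integrals converge absolutely, since $k$ has an integrable singularity and
grows at most as a power.

Insertion of (\ref{cloud}) shows that $R_S$ is symmetric in $\xv$ and $\yv$.
So is the sum over $B$. We may therefore replace $k$ by $\half p$, and for
$d>2$ the double integral vanishes. For $d=2$ the products of clouds drop out
by (\ref{screen}). The contribution of $R_S$ would drop out too if the omitted
point charges were restored in (\ref{R}). The last line of (\ref{sum}) thus
equals
\begin{equation}
-\frac{\beta}{4\pi}\Big[\sum_{j\in S}e_j^2\,\lambda(\rv_j)\,h_S
+\int d(0)\,e_0^2\,\lambda(\rv_0)\,h_{S\cup0}\Big]\qquad(d=2).
\end{equation}
To treat both cases together we define an operator on functions of a charge:
\begin{equation}
\fl E=\eta\,e\left[\frac{\partial}{\partial e}-\beta\psi(e)\right]\quad(d>2),
\qquad E=\frac{\beta e^2}{4\pi}\quad(d=2).
\label{E}
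\end{equation}
After partial integrations in $\rv_0$ and $\rv$, equation (\ref{sum}) becomes
\begin{eqnarray}
\fl \sum_{j\in S}\left[\bxi(\rv_j)\cdot\nabla_j+\lambda(\rv_j)E_j\right]h_S
\nonumber\\
=\int d(0)\,\lambda(\rv_0)\,(d-E_0)\,h_{S\cup0}
+(d-\eta)\,\beta q_v\int d\rv\,\lambda\,\Phi_S .
\label{ward}
\end{eqnarray}
These conformal sum rules hold for Ursell functions of any order. For $d=2$
their proof has not involved derivatives with respect to charges. The simplest
of them, with $d=2$, one particle and $\xi=z$, is the second-moment rule of
\cite{JS08}.

\section{Sum rules for pair correlation functions: sixth-moment rule for
$d\geq2$}

We introduce a linear functional on functions of a charge,
\begin{equation}
Lf=\sum_\sigma n_\sigma\,[(d-E)f](e_\sigma)-(d-\eta)\,q_v\,f'(0).
\label{L}
\end{equation}
By (\ref{neutral}) the right-hand side of (\ref{ward}) equals
$L_0\int d\rv_0\,\lambda(\rv_0)\,h_{S\cup0}$, where the subscript identifies
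the charge on which $L$ acts. We shall need the following functions of the
charges:
\begin{equation}
\fl H_{12}=\int d\rv_2\,h_{12},\qquad
m_{12}=\int d\rv_2\,h_{12}\,r_{12}^2,\qquad
T_{0;12}=\int d\rv_0\,d\rv_2\,h_{012}\,r_{12}^2 .
\end{equation}
Choosing a dilatation in (\ref{ward}), first for one particle and then for two
particles with an integration over $\rv_2$ with weight $r_{12}^2$, we find
\begin{equation}
L_0H_{01}=\epsilon(e_1),\qquad L_0T_{0;12}=(E_1+E_2-d-2)\,m_{12}.
\label{dil}
\end{equation}
Here $\epsilon$ is the result of applying $E$ to the constant 1. It satisfies
$\epsilon(0)=\epsilon'(0)=0$.

Next we take $S=\{1,2\}$, with the origin midway between the particles, and
choose the special conformal field ($\xi=z^2$ for $d=2$). Since
$\bxi(\rv_1)=\bxi(\rv_2)$, the gradients cancel, and we are left with
\begin{equation}
L_0\int d\rv_0\;\rv_0\,h_{012}=\half\,\rv_{12}\,(E_1-E_2)\,h_{12}.
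\end{equation}
We contract with $2\rv_{12}$, use
$2\,\rv_0\cdot\rv_{12}=r_{02}^2-r_{01}^2$ and integrate over $\rv_{12}$. This
yields $L_0(T_{1;02}-T_{2;01})=(E_1-E_2)\,m_{12}$. Hence the function
\begin{equation}
Q_{12}=(d-E_2)\,m_{12}+L_0T_{2;01}
\label{Q}
\end{equation}
is symmetric. If we define
\begin{equation}
Y(e_1)=L_2\,m_{12},\qquad X=LY,
\label{XY}
\end{equation}
and evaluate $L_2T_{2;01}$ by means of (\ref{dil}), we have
\begin{equation}
Q_{12}=Q_{21},\qquad L_2Q_{12}=(E_1-2)\,Y(e_1).
\label{Qprop}
\end{equation}
Furthermore, (\ref{screen}), (\ref{neutral}) and (\ref{dil}) imply
\begin{equation}
\sum_\sigma n_\sigma e_\sigma Y(e_\sigma)=-2d\,L_0\int d\rv\,\Phi_0
=\frac{2d}{\beta}\,\epsilon'(0)=0 .
\label{eY}
\end{equation}

We now vary the state at fixed $\beta$. In the restricted grand-canonical
ensemble \cite{SvW87,S08} the particle numbers have weights
$\exp(\sum_\sigma\nu_\sigma N_\sigma)$ and are constrained to neutralize the
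background. A shift of all $\nu_\sigma$ in proportion to $e_\sigma$ thus has
no effect; $\partial/\partial\nu_\sigma$ is the operator
$D/D\beta\tilde\mu_\sigma$ of \cite{S08}. To a variation
$(\delta\nu_\sigma,\delta q_v)$ we assign a functional $A$ and a function
$\alpha$:
\begin{equation}
Af=\sum_\sigma n_\sigma\,\delta\nu_\sigma\,f(e_\sigma)-\delta q_v\,f'(0),
\qquad\alpha(e_1)=A_0H_{01}.
\label{A}
\end{equation}
As shown in appendix A, one has at fixed guest charges
\begin{eqnarray}
\delta n_\sigma=n_\sigma\,[\delta\nu_\sigma+\alpha(e_\sigma)],\qquad
\delta E=\eta\,e\,[\alpha'(e)-\alpha'(0)],\label{var1}\\
\delta m_{12}=A_0T_{0;12}-[\alpha(e_1)+\alpha(e_2)]\,m_{12}.\label{var2}
\end{eqnarray}
By perfect screening, the ineffective shift
$\delta\nu_\sigma\to\delta\nu_\sigma+c\,e_\sigma$ changes $\alpha(e)$ by
$-c\,e$. We use it to make $\eta\,\alpha'(0)$ vanish. For a fixed function $f$
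with $f(0)=0$ we have $(Ef)'(0)=\eta f'(0)$ and $(\alpha f)'(0)=0$, so that
the variation of (\ref{L}) is
\begin{equation}
(\delta L)f=A[(d-E)f]+L(\alpha f).
\label{dL}
\end{equation}
When this is combined with (\ref{var2}), the terms with $L$ acting on
$\alpha m$ cancel:
\begin{equation}
\delta Y(e_1)=A_2Q_{12}-\alpha(e_1)\,Y(e_1).
\label{dY}
\end{equation}
Applying (\ref{dL}) once more we obtain
$\delta X=A[(d-E)Y]+A_2L_1Q_{12}$. By (\ref{Qprop}) the last term is
$A[(E-2)Y]$. We have thus proved
\begin{equation}
\delta X=(d-2)\,AY .
\label{master}
\end{equation}
Owing to (\ref{eY}) the right-hand side does not depend on $c$, so that
(\ref{master}) is valid for every variation.

It remains to express $X$ and $Y$ in moments of the pair function. We write
\begin{eqnarray}
\fl F(e)=\sum_\tau n_\tau e_\tau\int d\rv\,h(e,e_\tau;r)\,r^4,\qquad
M_2=\sum_{\sigma_1,\sigma_2}n_{\sigma_1}n_{\sigma_2}(d-E_1)(d-E_2)\,m_{12},
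\nonumber\\
\fl M_4=\sum_\sigma n_\sigma\,[(d-E)F](e_\sigma),\qquad
M_6=\sum_{\sigma,\tau}n_\sigma n_\tau e_\sigma e_\tau
\int d\rv\,h(e_\sigma,e_\tau;r)\,r^6 .
\label{M}
\end{eqnarray}
From (\ref{neutral}) and (\ref{screen}), with $P=r^4$ and $P=r^6$, it follows
that $\partial m_{12}/\partial e_2=\beta F(e_1)/[4(d+2)]$ at $e_2=0$, and that
$F'(0)=\beta M_6/[6(d+4)]$. Hence
\begin{eqnarray}
Y(e_1)=\sum_{\sigma_2}n_{\sigma_2}(d-E_2)\,m_{12}-\frac{\beta q_v}{8}\,F(e_1),
\label{Yexp}\\
Y'(0)=\frac{\beta M_4}{4(d+2)}-\frac{\beta^2q_vM_6}{48(d+4)},\\
X=M_2-\frac{\beta q_v}{4}\,M_4+\frac{(d+2)\,\beta^2q_v^2}{96(d+4)}\,M_6 .
\label{Xexp}
\end{eqnarray}
A variation of $q_v$ at fixed $\nu_\sigma$ in (\ref{master}) now gives the
sixth-moment sum rule
\begin{equation}
\fl \frac{\beta^2q_v}{96(d+4)}
\left[(d+2)\,q_v\frac{\partial}{\partial q_v}+8\right]M_6
=\frac{\beta}{4(d+2)}
\left[(d+2)\,q_v\frac{\partial}{\partial q_v}+4\right]M_4
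-\frac{\partial M_2}{\partial q_v},
\label{six}
\end{equation}
for any number of components and any $d\geq2$. It determines the dependence of
the sixth moment on $q_v$, up to a constant of integration, from second and
fourth moments. A variation of $\nu_\sigma$ gives
\begin{equation}
(d-2)\,n_\sigma Y(e_\sigma)=\frac{\partial X}{\partial\nu_\sigma}.
\label{four}
\end{equation}
In view of (\ref{Yexp}) this is, for $d>2$, a rule for the fourth moment
$F(e_\sigma)$ of the cloud around each species. The fourth-moment rule of
\cite{S08} concerns the sum $\sum_\sigma n_\sigma e_\sigma F(e_\sigma)$ only.

Cross-differentiation of (\ref{master}) leads for $d>2$ to the reciprocity
relations
\begin{equation}
\frac{\partial[n_\sigma Y(e_\sigma)]}{\partial\nu_\tau}
=\frac{\partial[n_\tau Y(e_\tau)]}{\partial\nu_\sigma},\qquad
\frac{\partial[n_\sigma Y(e_\sigma)]}{\partial q_v}
=-\frac{\partial Y'(0)}{\partial\nu_\sigma}.
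\label{recip}
\end{equation}
They hold for $d=2$ as well. Indeed, (\ref{dY}) is then true without any
shift. If $\tilde A$ belongs to a second, constant variation, it gives
$\delta(\tilde AY)=\sum_\sigma n_\sigma\,\delta\nu_\sigma\,
\tilde\delta\nu_\sigma\,Y(e_\sigma)+\tilde A_1A_2Q_{12}$, which is symmetric
in the two variations.

\section{Sum rules for pair correlation functions: closed rule for $d=2$}

For $d=2$ equation (\ref{master}) says that $X$ is independent of the
densities. We shall now calculate it directly, in a single state and without
guests, by using a cubic $\xi$ in (\ref{ward}). No such conformal field exists
for $d>2$. We employ the abbreviations
\begin{eqnarray}
\gamma=\frac{\beta}{4\pi},\qquad t=\frac{\beta q_v}{4},\qquad
w_\sigma=1-\half\gamma e_\sigma^2,\nonumber\\
\langle f,g\rangle_k=\sum_{\sigma,\tau}n_\sigma n_\tau f_\sigma g_\tau
\int d\rv\,h(e_\sigma,e_\tau;r)\,r^k .
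\end{eqnarray}
In complex notation the two-particle equation (\ref{bgy}) is
\begin{equation}
\fl \frac{\partial h_{01}}{\partial z_1}
=\gamma e_0e_1\frac{h_{01}}{z_{10}}
+\gamma e_1\int d(2)\,e_2\frac{h_{012}}{z_{12}}
-\beta e_1\frac{\partial\Phi_0(\rv_1)}{\partial z_1}.
\end{equation}
We multiply it by $n_{\sigma_0}\chi(z_{10})$, with
\begin{equation}
\chi(z)=w_0\,z^2\bar z-\frac{t}{6}\,e_0\,z^3\bar z^2,
\end{equation}
sum over $\sigma_0$ and apply $\int d(1)$. The first and last terms are
integrated by parts, with
$\partial\chi/\partial z=2w_0r^2-\half te_0r^4$. In the last one we use
(\ref{screen}), with $\Delta r^4=16r^2$ and $\Delta r^6=36r^4$. The
three-particle term is symmetrized in 1 and 2. The result is
\begin{eqnarray}
\fl -2\langle w,1\rangle_2+\frac t2\langle e,1\rangle_4
=\gamma\langle we,e\rangle_2-\frac{\gamma t}{6}\langle e^2,e\rangle_4
+\frac\gamma2\,J-\frac t2\langle w,e\rangle_4
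+\frac{t^2}{18}\langle e,e\rangle_6,\label{test}\\
\fl J=\sum_{\sigma_0}n_{\sigma_0}\int d(1)\,d(2)\,e_1e_2\,h_{012}\,
\frac{\chi(a)-\chi(b)}{a-b},\qquad a=z_{10},\quad b=z_{20}.
\end{eqnarray}
With $y=\half(a+b)$, $u=\half(a-b)$ and $\xi(y)=\frac13y^3+u^2y$ one has the
algebraic identity
\begin{eqnarray}
\fl \frac{\chi(a)-\chi(b)}{a-b}
=\frac{w_0}{2}(a+b)(\bar a+\bar b)
-\frac{te_0}{12}(a^2+ab+b^2)(\bar a^2+\bar b^2)\nonumber\\
+\frac{\bar u}{u}\left[w_0\,\xi'(y)-te_0\,\bar y\,\xi(y)\right].
\label{split}
\end{eqnarray}
Let $J_1$ and $J_2$ be the contributions of its two lines to $J$.

In $J_1$ the symmetry in 1 and 2 permits us to replace the polynomial by
$w_0(a+b)\bar a-\frac16te_0(a^2+ab+b^2)\bar a^2$, which is holomorphic in $b$.
For such a polynomial $P(b)$ perfect screening gives
$\int d(2)\,e_2h_{012}P(b)=-h_{01}[e_0P(0)+e_1P(a)]$. Therefore
\begin{equation}
J_1=-\langle we,e\rangle_2-2\langle w,e^2\rangle_2
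+\frac{2t}{3}\langle e^2,e\rangle_4 .
\label{J1}
\end{equation}

In $J_2$ we first integrate over particle 0, at fixed $z_1=u$ and $z_2=-u$.
Then $y=-z_0$, and the square bracket in (\ref{split}) is even in $y$. The
integral is exactly the one supplied by (\ref{ward}) for $S=\{1,2\}$ and the
above $\xi$, since (\ref{screen}) implies
$\beta q_v\int d\rv\,\xi'\Phi_{12}=-t\int d\rv\,\bar z\,\xi\,\rho_{12}$. With
$\xi(\pm u)=\pm\frac43u^3$, $\xi'(\pm u)=2u^2$ and $r=2|u|$ we find
\begin{eqnarray}
\fl \int d(0)\left[w_0\,\xi'(z_0)-te_0\,\bar z_0\,\xi(z_0)\right]h_{012}
\nonumber\\
=u^2\left[\frac23\,r\frac{\partial}{\partial r}+\gamma(e_1^2+e_2^2)
+\frac t3(e_1+e_2)\,r^2\right]h_{12}.
\end{eqnarray}
The factor $\bar u/u$ turns $u^2$ into $r^2/4$, and the remaining integration
yields
\begin{equation}
J_2=-\frac23\langle e,e\rangle_2+\frac\gamma2\langle e^3,e\rangle_2
+\frac t6\langle e^2,e\rangle_4 .
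\label{J2}
\end{equation}

We substitute (\ref{J1}) and (\ref{J2}) in (\ref{test}) and collect terms with
the help of $w+\half\gamma e^2=1$:
\begin{equation}
2\langle w,w\rangle_2-t\langle w,e\rangle_4
+\frac{t^2}{18}\langle e,e\rangle_6=-\frac\gamma6\langle e,e\rangle_2 .
\end{equation}
The right-hand side equals $1/(6\pi)$ by (\ref{SL}). Thus we arrive at the
closed sixth-moment rule
\begin{equation}
\fl \sum_{\sigma,\tau}n_\sigma n_\tau\int d\rv\,h(e_\sigma,e_\tau;r)
\left[w_\sigma w_\tau\,r^2-\frac{\beta q_v}{8}\,w_\sigma e_\tau\,r^4
+\frac{\beta^2q_v^2}{576}\,e_\sigma e_\tau\,r^6\right]=\frac{1}{12\pi},
\label{closed}
\end{equation}
with $w_\sigma=1-\beta e_\sigma^2/(8\pi)$. Since $d-E=2w$ for $d=2$, it states
that $X=1/(3\pi)$, in agreement with (\ref{master}).

For one component we put $\Gamma=\beta e^2/(2\pi)$ and
$I_k=n(\pi\Gamma n/2)^{k/2}\int d\rv\,h\,r^k$. With the known values $I_2=-1$
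and $I_4=\Gamma-4$, equation (\ref{closed}) gives
$I_6=\frac34(\Gamma-6)(8-3\Gamma)$, which is the result of \cite{KMST00}. Our
proof was given for positive charges, but the formal choice $q_v=0$,
$e_\sigma=\pm e$ reproduces the rule of \cite{J00,JKS00} too.

\section{Sum rules for direct correlation functions}

The rules take their simplest form in terms of the direct correlation function
$c$. We write $c=c^{s}-\beta e_1e_2\phi$. In this section we suppose that the
matrix $\partial n_\sigma/\partial\nu_\tau$ has its maximal rank $s-1$, so
that the $n_\sigma$ can serve as state variables. By (\ref{screen}) and
(\ref{SL}) the inverse of the matrix of structure factors is then
$\beta e_\sigma e_\tau/k^2$ plus a function that is smooth at wave number
$k=0$. Hence the zeroth and second moments of $c^s$, which we call $C^0_{12}$
and $C_{12}$, are well defined.

With the use of (\ref{neutral}) the Ornstein-Zernike equation becomes
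\begin{equation}
h_{12}=c^s_{12}+\int d(3)\,c^s_{13}h_{32}
+e_1\left(\frac{\partial h_{12}}{\partial e_1}\right)_{e_1=0}.
\end{equation}
It shows that $c^s_{12}$ and $\partial c^s_{12}/\partial e_1$ vanish at
$e_1=0$. Its zeroth and second moments are
\begin{eqnarray}
\fl H_{12}=C^0_{12}+\sum_{\sigma_3}n_{\sigma_3}C^0_{13}H_{32}
+e_1\left(\partial H_{12}/\partial e_1\right)_{e_1=0},\label{oz0}\\
\fl m_{12}=C_{12}+\sum_{\sigma_3}n_{\sigma_3}
\left(C_{13}H_{32}+C^0_{13}m_{32}\right)
+e_1\left(\partial m_{12}/\partial e_1\right)_{e_1=0}.\label{oz2}
\end{eqnarray}
Let us define
\begin{equation}
D=d-\half(d-2)\,e\frac{\partial}{\partial e},\qquad
\hat Y(e_1)=\sum_{\sigma_2}n_{\sigma_2}D_2C_{12}.
\end{equation}
When $L_2$ is applied to (\ref{oz2}), the terms containing $\epsilon$ cancel
by (\ref{dil}), so that
\begin{equation}
Y(e)-\hat Y(e)=\sum_\sigma n_\sigma C^0(e,e_\sigma)\,Y(e_\sigma)+e\,Y'(0).
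\label{YY}
\end{equation}
We use this to eliminate $\hat Y$ from
$\sum_\sigma n_\sigma H(e,e_\sigma)\hat Y(e_\sigma)$. By (\ref{oz0}),
(\ref{eY}) and perfect screening that sum reduces to the right-hand side of
(\ref{YY}). Hence
\begin{equation}
Y(e)=\hat Y(e)+\sum_\sigma n_\sigma H(e,e_\sigma)\,\hat Y(e_\sigma).
\end{equation}
Acting with $A$ and using (\ref{var1}) we get
$AY=\sum_\sigma\hat Y(e_\sigma)\,\delta n_\sigma$. Acting with $L$ and using
(\ref{dil}) we get $X=\sum_\sigma n_\sigma(D\hat Y)(e_\sigma)$. The rule
(\ref{master}) therefore reads
\begin{equation}
\fl \frac{\partial}{\partial n_{\sigma_1}}
\sum_{\sigma_2,\sigma_3}n_{\sigma_2}n_{\sigma_3}D_2D_3\,C_{23}
=(d-2)\sum_{\sigma_2}n_{\sigma_2}D_2\,C_{12}\qquad(d\geq2),
\label{cgen}
\end{equation}
while (\ref{closed}) becomes
\begin{equation}
\sum_{\sigma,\tau}n_\sigma n_\tau\int d\rv\,c^s(e_\sigma,e_\tau;r)\,r^2
=\frac{1}{12\pi}\qquad(d=2).
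\label{c2}
\end{equation}
In appendix B we check (\ref{cgen}) for $d=3$ against the first two orders of
the weak-coupling expansion.

\section{Concluding remarks}

The conformal sum rules (\ref{ward}) have allowed us to carry the moment rules
for ionic mixtures one order beyond those of \cite{S08}, in the same range of
dimensions. The principal results are the sixth-moment rule (\ref{six}), the
rules (\ref{four}) and (\ref{recip}) for the separate species, and the closed
two-dimensional rule (\ref{closed}). Their counterparts for the direct
correlation function are (\ref{cgen}) and (\ref{c2}). Like the lower-order
rules, they are conditional on clustering. The rules of sections 4 and 6 also
use the regularity assumptions stated at the end of section 2.

For $d>2$ we have not expressed the sixth moment in thermodynamic quantities
alone. The operator $E$ then contains a derivative with respect to a guest
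charge, and $X$ depends on the state, as (\ref{Xweak}) shows. Both
complications disappear for $d=2$, which accounts for the special position of
the rule of \cite{KMST00}.

Even for $d=2$ the fourth moments of the separate species are only constrained
by our rules, and not evaluated. A closed polynomial formula for this moment
has been proposed for a guest in the one-component plasma \cite{S19}. In
appendix C we show that it is not exact.

\appendix
\section{Variations of densities and Ursell functions}

The first formula of (\ref{var1}) combines equations (5.3) and (5.8) of
\cite{S08}. By (\ref{screen}) these can be written as
\begin{equation}
\frac{\partial n_{\sigma_1}}{\partial\nu_{\sigma_0}}
=n_{\sigma_1}\left(\delta_{\sigma_0\sigma_1}+n_{\sigma_0}H_{01}\right),\qquad
\frac{\partial n_{\sigma_1}}{\partial q_v}
=\beta n_{\sigma_1}\int d\rv\,\Phi_1 ,
\label{A1}
\end{equation}
and (\ref{neutral}) converts $\Phi_1$ into a charge derivative. For
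$U=n_{\sigma_1}n_{\sigma_2}h_{12}$ the usual fluctuation formula is
\begin{equation}
\frac{\partial U}{\partial\nu_{\sigma_0}}
=(\delta_{\sigma_0\sigma_1}+\delta_{\sigma_0\sigma_2})\,U
+n_{\sigma_0}n_{\sigma_1}n_{\sigma_2}\int d\rv_0\,h_{012}.
\label{A2}
\end{equation}
With (\ref{A2}) and (\ref{screen}), the expression for the temperature
derivative of $U$ in equation (6.1) of \cite{S08} takes the form
\begin{equation}
\fl \Big[(d-2)\beta\frac{\partial}{\partial\beta}
+r_{12}\frac{\partial}{\partial r_{12}}+2d
+\sum_\sigma\theta_\sigma\frac{\partial}{\partial\nu_\sigma}\Big]U
=d\,\beta q_v\,n_{\sigma_1}n_{\sigma_2}\int d\rv\,\Phi_{12}.
\label{A3}
\end{equation}
Here $\theta_\sigma=\half d(d-4)$ for $d>2$, and
$\theta_\sigma=-2+\beta e_\sigma^2/(4\pi)$ for $d=2$. Now multiply all lengths
by $\ell$, $q_v$ by $\ell^{-d}$ and $\beta$ by $\ell^{d-2}$, and add
$\theta_\sigma\log\ell$ to $\nu_\sigma$. The statistical weights, momentum
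integrals included, are unchanged, so that $U$ acquires a factor $\ell^{-2d}$.
Consequently the left-hand side of (\ref{A3}) equals
$d\,q_v\,\partial U/\partial q_v$. Together with (\ref{A1}), (\ref{A2}) and
(\ref{neutral}) this gives
\begin{equation}
\delta h_{12}=A_0\int d\rv_0\,h_{012}-[\alpha(e_1)+\alpha(e_2)]\,h_{12}.
\label{A4}
\end{equation}
The formula extends to guests if two species are added whose densities tend to
zero. Its second moment is (\ref{var2}).

For $d=2$ the operator $E$ does not vary. For $d>2$ the definition of $\psi$
and (\ref{A4}) yield
\begin{equation}
\fl \delta\psi(e_1)=\int d(2)\,e_2\,\phi(r_{12})
\Big[\delta\nu_{\sigma_2}h_{12}+A_0\int d\rv_0\,h_{012}\Big]
-\alpha(e_1)\,\psi(e_1).
\end{equation}
On the other hand, (\ref{kirk}) states that
\begin{equation}
\fl -\frac1\beta\frac{\partial h_{01}}{\partial e_1}
=e_0h_{01}\phi(r_{01})+\int d(2)\,e_2h_{012}\,\phi(r_{12})
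-\psi(e_1)h_{01}+\Phi_0(\rv_1).
\end{equation}
We apply $A_0\int d\rv_0$, noting that $e_0h_{01}$ has zero derivative at
$e_0=0$. The first three terms on the right give $\delta\psi(e_1)$, and by
(\ref{neutral}) the last gives $-\alpha'(0)/\beta$. Hence
$-\beta\,\delta\psi(e)=\alpha'(e)-\alpha'(0)$, which proves the second formula
of (\ref{var1}).

\section{Weak-coupling expansion for $d=3$}

Let $Z_k=\sum_\sigma n_\sigma e_\sigma^k$, $\kappa^2=\beta Z_2$ and
$G=\exp(-\kappa r)/(4\pi r)$. In the renormalized Mayer expansion
\cite{KMST00,A59} the leading term of $c^s$ is $\half(\beta e_1e_2G)^2$. The
next term is the second functional derivative, with respect to the densities,
of
\begin{equation}
-\frac{\beta^3}{12}\int d\xv\,d\yv\,Z_3(\xv)\,Z_3(\yv)\,G(\xv,\yv)^3 .
\end{equation}
Each derivative acts either on a vertex or on a bond, with
$\delta G(\xv,\yv)/\delta n_\sigma(\rv)
=-\beta e_\sigma^2\,G(\xv,\rv)\,G(\rv,\yv)$. For $\kappa=1$ the convolutions
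needed are $G*G=\rme^{-r}/(8\pi)$ and
\begin{equation}
\fl (r^2G)*G=\frac{3+3r+2r^2}{48\pi}\,\rme^{-r},\qquad
G*(r^2G)*G=\frac{9+9r+4r^2+r^3}{192\pi}\,\rme^{-r}.
\end{equation}
The two root points lie on the two vertices, on a vertex and a bond, on one
bond, or on different bonds. The second moments of these diagrams, multiplied
by $\pi^2$, are $1/144$, $5/648$, $59/10368$ and $32/10368$. Their weights are
$2$, $-6$, $6$ and $6$. With $\zeta=Z_3/Z_2$ we obtain
\begin{equation}
\fl C_{12}=\frac{\beta^2e_1^2e_2^2}{32\pi\kappa^3}
-\frac{\beta^3e_1^2e_2^2}{12\pi^2\kappa^2}
\left[\frac{e_1e_2}{72}-\frac{5\zeta(e_1+e_2)}{108}
+\frac{91\zeta^2}{1728}\right]+\ldots
\end{equation}
Since $De^2=2e^2$ and $De^3=\frac32e^3$, it follows that
\begin{eqnarray}
\hat Y(e)=\frac{\beta e^2}{16\pi\kappa}
+\frac{31\beta^2}{10368\pi^2}\left(2\zeta e^3-\zeta^2e^2\right)+\ldots,\\
X=\frac{\kappa}{8\pi}+\frac{31\beta^2}{10368\pi^2}\,\frac{Z_3^2}{Z_2}+\ldots
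\label{Xweak}
\end{eqnarray}
In both orders $\partial X/\partial n_\sigma=\hat Y(e_\sigma)$, as
(\ref{cgen}) requires.

\section{Fourth moment around a guest charge for $d=2$}

Consider a guest of charge $Ze$ in the two-dimensional one-component plasma.
In \cite{S19} it was proposed that $F(Ze)$ is a cubic polynomial in $Z$. For
$\Gamma\to0$ at fixed $g=\Gamma Z$, formula (1.25) of that paper reduces to
\begin{equation}
\Gamma(\pi\Gamma n)^2F(Ze)/e=-16g-\frac{14}{3}g^2-\frac13g^3 .
\label{C1}
\end{equation}
In this limit only tree diagrams contribute to each power of $g$. The density
around the guest is then $n\,\rme^{v}$, where $v$ solves the Poisson-Boltzmann
equation $\Delta v=\rme^v-1+2\pi g\,\delta(\xv)$ in the variable
$x=(2\pi\Gamma n)^{1/2}r$. The left-hand side of (\ref{C1}) becomes
$4\int_0^\infty dx\,x^3v$.

We expand $v=\sum_kg^kv_k$. Then $v_1=-K_0(x)$, with $K_j$ the modified Bessel
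functions. For $k\geq2$ one has $(1-\Delta)v_k=-N_k$, with $N_2=\half K_0^2$
and $N_3=-K_0v_2-\frac16K_0^3$. Since $(1-\Delta)(x^2+4)=x^2$, the coefficient
of $g^k$ is $-4\int_0^\infty dx\,x(x^2+4)N_k$ for $k\geq2$. The first two
orders agree with (\ref{C1}). In third order $v_2$ is eliminated by means of
\begin{equation}
(1-\Delta)\left(x^3K_1+x^2K_0+14xK_1\right)=6(x^2+4)K_0 .
\end{equation}
After partial integrations, with $K_1=-K_0'$, the coefficient of $g^3$ is
found to be
\begin{equation}
-\frac19\int_0^\infty dx\,(x^3+4x)\,K_0^3=-\frac{12\Lambda-2}{27}=-0.273\ldots
\end{equation}
Here we used $\int_0^\infty dx\,xK_0^3=\frac34\Lambda$ and
$\int_0^\infty dx\,x^3K_0^3=\Lambda-\frac23$ \cite{BBBG08}, with
$\Lambda=\sum_{k\geq0}[(3k+1)^{-2}-(3k+2)^{-2}]=0.7813\ldots$ The value
differs from $-\frac13$, so that the proposed formula fails at order
$\Gamma^2Z^3$.

\section*{References}
\begin{thebibliography}{99}
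\bibitem{M88} Martin Ph A 1988 {\it Rev. Mod. Phys.} {\bf 60} 1075
\bibitem{SL68} Stillinger F H and Lovett R 1968 {\it J. Chem. Phys.} {\bf 49}
1991
\bibitem{SvW87} Suttorp L G and van Wonderen A J 1987 {\it Physica} A
{\bf 145} 533
\bibitem{S08} Suttorp L G 2008 Sum rules for correlation functions of ionic
mixtures in arbitrary dimension $d\geq2$, arXiv:0809.4569
\bibitem{AF16} Alastuey A and Fantoni R 2016 Fourth moment sum rule for the
charge correlations of a two-component classical plasma, arXiv:1603.01242
\bibitem{KMST00} Kalinay P, Marko\v{s} P, \v{S}amaj L and Trav\v{e}nec I 2000
{\it J. Stat. Phys.} {\bf 98} 639
\bibitem{J00} Jancovici B 2000 {\it J. Stat. Phys.} {\bf 100} 201
\bibitem{JKS00} Jancovici B, Kalinay P and \v{S}amaj L 2000 {\it Physica} A
{\bf 279} 260
\bibitem{CLW15} Can T, Laskin M and Wiegmann P 2015 {\it Ann. Phys.}
{\bf 362} 752
\bibitem{KDNB26} Kundu R, Dora R K, Nguyen D X and Balram A C 2026 Sum rules
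and density-wave modes in spin-singlet fractional quantum Hall fluids,
arXiv:2608.11133
\bibitem{JS08} Jancovici B and \v{S}amaj L 2008 {\it J. Stat. Phys.}
{\bf 131} 613
\bibitem{SJ02} \v{S}amaj L and Jancovici B 2001 Density correlations in the
two-dimensional Coulomb gas, arXiv:cond-mat/0105604
\bibitem{C88} Cardy J L 1988 {\it Phys. Rev. Lett.} {\bf 60} 2709
\bibitem{A82} Adler S L 1982 {\it Rev. Mod. Phys.} {\bf 54} 729
\bibitem{BGLM82} Blum L, Gruber C, Lebowitz J L and Martin Ph A 1982
{\it Phys. Rev. Lett.} {\bf 48} 1769
\bibitem{K35} Kirkwood J G 1935 {\it J. Chem. Phys.} {\bf 3} 300
\bibitem{S19} \v{S}amaj L 2019 Fourth moment of the charge density induced
around a guest charge in two-dimensional jellium, arXiv:1905.01167
\bibitem{A59} Abe R 1959 {\it Prog. Theor. Phys.} {\bf 22} 213
\bibitem{BBBG08} Bailey D H, Borwein J M, Broadhurst D and Glasser M L 2008
{\it J. Phys. A: Math. Theor.} {\bf 41} 203001
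\end{thebibliography}

\end{document}
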